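\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{thm}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{rems}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{para}[equation]{}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\F{\mathbb F}
\newcommand\bP{\mathbb P}
\newcommand\bA{\mathbb A}
\newcommand\cO{\mathcal O}
\newcommand\cM{\mathcal M}
\newcommand\cE{\mathcal E}
\newcommand\bM{\overline M}
\newcommand\be{\boldsymbol e}
\newcommand\yy{\boldsymbol y}

\begin{document}

\title[Optimal radii for the all-primes $p$-curvature theorem]{Optimal radii for the all-primes $p$-curvature theorem over $\bP^1-\{0,1,\infty\}$}
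\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tang proved that a differential equation on $\bP^1-\{0,1,\infty\}$ has trivial monodromy if almost all of its $p$-curvatures vanish and, at every place above every prime $p$, its solutions near a certain point converge on a disc of radius $p^{-1/(p(p-1))}$. We show that it is enough to have, at one place above $p$ and near one integral point, a radius larger than $p^{-p/(2(p-1))}$ for odd $p$ and larger than $1/4$ for $p=2$. These bounds are optimal for every $p$. The proof treats one prime at a time, which answers a question of Tang. We also find the optimal condition on the product of the radii at her base point, and we extend her theorem on the elliptic curve with $j$-invariant $1728$ to all elliptic curves.
\end{abstract}

\maketitle

\section{Introduction}

Consider a linear system
$$\frac{d\yy}{dx}=A(x)\yy$$
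whose coefficients are rational functions over a number field $K$. According to the Grothendieck--Katz conjecture \cite{K72}, its solutions are algebraic as soon as its $p$-curvature vanishes for almost all primes $p$. The conjecture is open. Its general form, for connections on smooth varieties, would follow from the case of $X=\bP^1-\{0,1,\infty\}$; see \cite[2.4.1]{B01}.

Tang \cite[Thm.~2.2.1]{T18} obtained a theorem for this curve by adding a hypothesis at the remaining primes. Let $\zeta=(1+\sqrt{-3})/2$. She showed that a connection on $X_K$ is trivial if its $p$-curvature vanishes for almost all $p$ and if, at every place above every prime $p$, its horizontal sections at $\zeta$ converge on the open disc of radius $p^{-1/(p(p-1))}$. This is the radius that a vanishing $p$-curvature guarantees. We determine how far it can be lowered. Put
$$r_2=\frac14,\qquad r_p=p^{-\frac{p}{2(p-1)}}\quad\text{for odd }p,$$
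and call a $p$-adic point $a$ of $X$ \emph{integral} if $|a|=|a-1|=1$.

\begin{thm}[Theorem \ref{thm_main}]
Let $(M,\nabla)$ be a vector bundle with connection on $X_K$ whose $p$-curvature vanishes for a set of primes of density greater than $1/2$. Suppose that for each prime $p$ there are a place above $p$ and an integral point at which the horizontal sections have radius of convergence greater than $r_p$. Then $(M,\nabla)$ is trivial.

The statement becomes false if equality is allowed in the condition on the density, or in the condition on the radius at any single prime.
\end{thm}

The two conditions on the radius compare as follows.
$$\begin{array}{c|ccccc}
p&2&3&5&7&p\to\infty\\ \hline
p^{-1/(p(p-1))}&0.707&0.833&0.923&0.955&\to1\\
r_p&0.250&0.439&0.366&0.321&\sim p^{-1/2}
\end{array}$$
Since $r_p<p^{-1/(p-1)}$, our condition holds at every prime where the connection has good reduction, whether or not its $p$-curvature vanishes.

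Tang's argument depends on the radii only through their product. With the radii at $\zeta$ averaged geometrically over the places above each prime, her estimate \cite[Lem.~4.2.3]{T18} gives triviality when the product exceeds $0.389$. We obtain the exact constant, and we may use the best place above each prime.

\begin{thm}[Theorem \ref{thm_prod}]
Keep the hypothesis on the $p$-curvatures, and let $R_p\le1$ be the largest radius of convergence at $\zeta$ among the places above $p$. If $\prod_pR_p>1/3$, then $(M,\nabla)$ is trivial. The constant $1/3$ is optimal.
\end{thm}

Tang also proved that her hypothesis implies finite monodromy on the affine curve $y^2=x^3-x$, with base point $(0,0)$ \cite[Thm.~6.0.1]{T18}. We remove the restrictions on the curve and on the point, and again lower the radius.

\begin{thm}[Theorem \ref{thm_ec}]
Let $(M,\nabla)$ be a vector bundle with connection on an elliptic curve over $K$ minus its origin, with vanishing $p$-curvature for almost all $p$. Suppose that for each $p$ the radius of convergence exceeds $p^{-p/(2(p-1))}$ at some place above $p$ and some integral point with nonsingular reduction. Then $(M,\nabla)$ has finite abelian monodromy.
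\end{thm}

The proofs in \cite{T18} are global. They rest on the algebraicity and rationality criteria of Andr\'e \cite{A04} and Bost--Chambert-Loir \cite{BCL09}. In \cite[Rem.~2.2.2]{T18} Tang records an observation of Andr\'e: if the hypothesis is made on the \emph{generic} radius, then a result of Bombieri--Sperber \cite{BS82} gives a prime-by-prime proof. She asks whether her own theorem has such a proof, and considers this unlikely. We show that it does. The starting point is that, for a regular singular connection on $X$, the generic radius is at least the square of the radius at any integral point. This gives the optimal bound for odd $p$. For $p=2$ it gives only $1/2$, and to reach $1/4$ we study a Higgs field obtained by rescaling the connection and reducing it modulo $p$.

The inequality between the two radii is an elementary, explicit form of the subharmonicity of radii of convergence studied by Kedlaya \cite{Ke10,Ke15} and Poineau--Pulita \cite{PP13}. For Galois covers whose degree is exactly divisible by $p$, its counterpart is Raynaud's vanishing cycle formula \cite{R99}, and the eigenvalues of our Higgs field play the role of Wewers's deformation data \cite{W03}. Later work on the conjecture has dealt with other classes of connections (see for instance \cite{PSW18,EG26}), and we know of no earlier improvement of Tang's condition. We do not prove the conjecture itself. Below the radii $r_p$ the monodromy can be nontrivial, and our method then bounds the local monodromy groups but in general not the global one.

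The paper is organized as follows. In section \ref{sec_state}, we define the radii, recall what the $p$-curvatures say about the singular points, and state the theorems for $X$ together with the local result behind them.

In section \ref{sec_bern}, we bound the exponents in terms of the radius at one point. This already gives a short proof of Tang's theorem.

In section \ref{sec_higgs}, we sharpen the bound at points whose reduction is not $\F_p$-rational, and we complete the proofs of the first two theorems.

Section \ref{sec_ec} treats elliptic curves, and section \ref{sec_eg} contains the examples that establish optimality.

\section{Statement of the main results}\label{sec_state}

Throughout, $K$ is a number field and $X=\bP^1-\{0,1,\infty\}$. We often write $M$ for $(M,\nabla)$, and $\mu$ denotes its rank. The absolute value on $\C_p$ satisfies $|p|=1/p$, and we put
$$\omega=p^{-\frac1{p-1}}=\lim_{n\to\infty}|n!|^{1/n}.$$

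\subsection{Radii, exponents and $p$-curvatures}

\begin{defn}
Let $M$ be a vector bundle with connection on $X_{\C_p}$ and let $a\in X(\C_p)$ be integral, with reduction $\bar a\in\overline{\F}_p$. The \emph{radius} $R(M,a)$ is the supremum of the $\rho\le1$ such that all formal horizontal sections at $a$ converge on the open disc $D(a,\rho)$.
\end{defn}

\begin{para}\label{basic}
The radius $R=R(M,a)$ is positive by the $p$-adic Cauchy theorem. The horizontal sections give a basis of $M$ on $D(a,R)$, because their Wronskian solves a nonsingular first-order equation and hence has no zero. The radius does not change when $a$ moves in this disc. If $M'$ is a subquotient of a direct sum of tensor products of copies of $M$ and its dual, then $R(M',a)\ge R$. If $M$ has good reduction, meaning that it extends with its connection to $X$ over the valuation ring, then Taylor's formula gives $R\ge\omega$.
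\end{para}

\begin{para}
A connection $M$ on a smooth curve in characteristic zero is \emph{regular singular} if it extends to a vector bundle $\bM$ on the smooth compactification on which $\nabla$ has logarithmic poles. The eigenvalues of the residues are the \emph{exponents}. After a finite extension of the ground field, $\bM$ can be chosen with exponents in any given set of representatives modulo $\Z$ (see \cite{D70}).

We say that $M$ has \emph{finite local monodromy} if it has an extension $\bM$ whose residues are semisimple with eigenvalues in $\Q\cap[0,1)$. The \emph{level} $N$ of $M$ is then the least common denominator of the exponents. Over $\C$, it is the least common multiple of the orders of the local monodromies. If $N=1$, the residues vanish and $\nabla$ has no poles on $\bM$.
\end{para}

\begin{para}
A connection over $K$ spreads out over $\cO_K[1/S]$ for some integer $S\geq1$. For $p\nmid S$ its $p$-curvature is $\psi_p(\delta)=\nabla(\delta^p)-\nabla(\delta)^p$, computed over $\cO_K/p$. The next lemma is Katz's theorem \cite[Thm.~13.0]{K70} with a weaker assumption on the set of primes. His argument applies, and we include it.
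\end{para}

\begin{lemma}\label{lem_katz}
Let $M$ be a connection on a smooth curve over $K$. If $\psi_p=0$ for a set of rational primes of upper Dirichlet density greater than $1/2$, then $M$ is regular singular with finite local monodromy.
\end{lemma}

\begin{proof}
We may enlarge $K$ and discard finitely many primes. Let $t$ be a local parameter at a puncture, $\delta=t\,d/dt$ and $\Delta=\nabla(\delta)$. Since $\delta^p=\delta$ in characteristic $p$, we have $\Delta^p\equiv\Delta\pmod p$ for the primes in the given set.

Choose a cyclic vector $\xi$ over the function field and write $\Delta^\mu\xi=\sum_{i=1}^\mu b_i\Delta^{\mu-i}\xi$. Suppose that $\lambda=\max_i(-\ord_t b_i/i)$ is positive. After adjoining $t^\lambda$, use the basis $t^{j\lambda}\Delta^j\xi$, $0\le j<\mu$. The matrix of $\Delta$ has leading term $t^{-\lambda}B$, where $B$ is a companion matrix which is not nilpotent. The coefficient of $t^{-p\lambda}$ in the matrix of $\Delta^p$ is $B^p$. So $B^p\equiv0\pmod p$ for infinitely many $p$, which forces $B$ to be nilpotent. This contradiction shows that the $b_i$ have no pole, so the singularity is regular.

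Let $A$ be the residue of a logarithmic extension, with Jordan decomposition $A=A_s+A_n$. Then $A^p\equiv A\pmod p$. For large $p$ this reads $A_n\equiv A_s^p-A_s$, where the left side is nilpotent and the right side is diagonalizable modulo each prime above $p$. Hence $A_n=0$, and each exponent $\alpha$ satisfies $\alpha^p\equiv\alpha\pmod p$. Almost all primes in our set therefore split completely in $\Q(\alpha)$. By Chebotarev's theorem, $\Q(\alpha)=\Q$. It remains to apply this to the extension with exponents in $[0,1)$.
\end{proof}

\subsection{The main theorems and a local estimate}

\begin{theorem}\label{thm_main}
Let $M$ be a vector bundle with connection on $X_K$. Assume that
\begin{enumerate}
\item $\psi_p=0$ for a set of primes of upper Dirichlet density greater than $1/2$;
\item for each prime $p$ there are an embedding $\iota\colon K\to\C_p$ and an integral point $a\in X(\C_p)$ such that $R(\iota^*M,a)>r_p$.
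\end{enumerate}
Then $M$ has a basis of horizontal sections over $X_K$.
\end{theorem}

As $\zeta$ and $1-\zeta$ are units, $\zeta$ is integral at every place. Define
$$R_p(M)=\max_{\iota\colon K(\zeta)\to\C_p}R(\iota^*M,\iota(\zeta)).$$

\begin{theorem}\label{thm_prod}
If $M$ satisfies condition (1) above and $\prod_pR_p(M)>1/3$, then $M$ has a basis of horizontal sections over $X_K$.
\end{theorem}

In both theorems, condition (1) is used only through Lemma \ref{lem_katz}. The rest of the work is in the following statement about a single prime.

\begin{theorem}\label{thm_loc}
Let $M$ be a vector bundle with connection on $X$ over a finite extension of $\Q_p$, with finite local monodromy of level $N$. Let $q$ be the largest power of $p$ dividing $N$, and assume $q>1$. Let $a\in X(\C_p)$ be integral and $R=R(M,a)$.
\begin{enumerate}
\item We have $R^2\le\omega/q$.
\item If $N=q$ and $\bar a\notin\F_p$, then $R^{\,2-\frac1{m(p-1)}}\le\omega/q$, where $m=q/p$.
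\end{enumerate}
\end{theorem}

The automorphisms of $X$ permute the three punctures transitively. They preserve integrality and the condition $\bar a\notin\F_p$, and they are isometries on residue discs of integral points. In the proof we may therefore assume that some exponent at $0$ has absolute value $q$.

\section{Exponents: an application of Bernstein's inequality}\label{sec_bern}

In this section $M$ is any regular singular connection on $X_{\C_p}$, with logarithmic extension $\bM$. We fix an integral point $a$ and put $R=R(M,a)$.

\subsection{The Taylor coefficients as polynomials}

Let $f=x(x-1)$ and $\nabla_x=\nabla(d/dx)$. The bundle $\bM$ is free on $\bA^1$. Choose a basis $\be$ there, written as a row, and define matrices $P_n$ by
$$f^n\nabla_x^n\be=\be P_n.$$

\begin{lemma}\label{lem_poly}
There is a constant $c_0$ such that the entries of $P_n$ are polynomials of degree at most $n+c_0$. If $A$ is the residue at $0$, then
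$$P_n(0)=(-1)^nA(A-1)\cdots(A-n+1).$$
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{rec}
f^{n+1}\nabla_x^{n+1}=(f\nabla_x-nf')\,f^n\nabla_x^n.
\end{equation}
Since the poles of $\nabla$ are logarithmic, the operator $f\nabla_x=(x-1)\,x\nabla_x$ preserves $\bM$ on $\bA^1$ and raises the order of a pole at $\infty$ by at most one. The same holds for multiplication by $f'$. Thus $f^n\nabla_x^n\be$ is regular on $\bA^1$ and has a pole of order at most $n+O(1)$ at $\infty$. As $\be$ is a meromorphic frame at $\infty$, this proves the first claim. The second follows from
$$f^n\nabla_x^n=(x-1)^n(x\nabla_x)(x\nabla_x-1)\cdots(x\nabla_x-n+1),$$
because $x\nabla_x$ acts as $A$ on the fibre at $0$.
\end{proof}

\subsection{From one disc to the singular points}

\begin{para}
For $0<\rho\le1$ put $|\sum_jg_j(x-a)^j|_\rho=\max_j|g_j|\rho^j$. This norm is multiplicative, so it extends to rational functions. For a matrix we take the maximum over the entries. Since $a$ is integral, $|f|_\rho=1$. Define
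$$\sigma(\rho)=\limsup_{n\to\infty}|P_n|_\rho^{1/n}.$$
By \eqref{rec}, $P_{n+1}=P_1P_n+fP_n'-nf'P_n$, so $\sigma(\rho)\le\sigma(1)\le\max(1,|P_1|_1)$ is finite.
\end{para}

\begin{lemma}\label{lem_sigma}
\leavevmode
\begin{enumerate}
\item If $\rho<R$, then $\sigma(\rho)\le\omega/\rho$.
\item For all $\rho\le1$ we have $\sigma(1)\le\sigma(\rho)/\rho$.
\item If $\alpha$ is an exponent at $0$ with $|\alpha|>1$, then $|\alpha|\le\sigma(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On $D(a,R)$ write $\be=\boldsymbol hU$, where $\boldsymbol h$ is a horizontal basis and $U$ is an invertible analytic matrix. Then $P_n=f^nU^{-1}U^{(n)}$. Hence
$$|P_n|_\rho\le|U^{-1}|_\rho\,|U|_\rho\,|n!|\,\rho^{-n},$$
and we take $n$-th roots.

(2) A polynomial $g$ of degree at most $h$ satisfies Bernstein's inequality $|g|_1\le\rho^{-h}|g|_\rho$, as is clear from the definition of the norms. Apply it to the entries of $P_n$, using Lemma \ref{lem_poly}.

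(3) By Lemma \ref{lem_poly}, $P_n(0)$ has the eigenvalue $(-1)^n\alpha(\alpha-1)\cdots(\alpha-n+1)$, whose absolute value is $|\alpha|^n$. As $|a|\le1$, we get $|\alpha|^n\le|P_n(0)|\le|P_n|_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_loc} (1)]
For $\rho<R$, the lemma gives $q\le\sigma(1)\le\omega/\rho^2$. Now let $\rho$ tend to $R$.
\end{proof}

\begin{rems}
The generic radius of $M$ is $\min(1,\omega/\sigma(1))$, so the first two parts of Lemma \ref{lem_sigma} say that it is at least $R^2$. The third part is the familiar link between generic radius and exponents which underlies Andr\'e's observation.

Tang's theorem follows at this point. Her radii satisfy $R^2\ge p^{-2/(p(p-1))}>\omega/p$ for every $p$, so no prime divides the level, and the connection extends to $\bP^1$.
\end{rems}

\section{Small primes: an application of a theorem of Christol and Dwork}\label{sec_higgs}

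Bernstein's inequality says that the slope of $\log\sigma(\rho)$, as a function of $\log\rho$, is at most $1$. To prove Theorem \ref{thm_loc} (2), we identify the slope at $\rho=1$ with the order of vanishing of a Higgs field at $\bar a$. We then show that the shape of the residues forces this order to be smaller than $1$.

\subsection{Higgs fields in characteristic $p$}

Let $k=\overline{\F}_p$ and let $\Omega$ be the sheaf of differentials on $\bP^1_k$ with logarithmic poles at $0,1,\infty$. It has degree $1$. A \emph{Higgs field} is an $\cO$-linear map $\theta\colon\cE\to\cE\otimes\Omega$, where $\cE$ is a vector bundle.

\begin{para}
Choose a finite normal extension of $k(x)$, possibly inseparable, which splits the characteristic polynomial of $\theta$. Let $\pi\colon C\to\bP^1_k$ be the corresponding map of smooth projective curves. The eigenvalues of $\theta$ are global sections of $\pi^*\Omega$. For $z\in C$, with ramification index $e_z$, we normalize $\ord_z$ so that a local parameter at $\pi(z)$ has order $1$. For a nonzero section $v$ of $\pi^*\Omega$ and $y\in\bP^1(k)$, consider the average order
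$$\nu_y(v)=\frac1{\deg\pi}\sum_{\pi(z)=y}e_z\ord_z(v)\ge0.$$
Since $\deg\Omega=1$, we have
\begin{equation}\label{deg}
\sum_y\nu_y(v)=1.
\end{equation}
\end{para}

\begin{proposition}\label{prop_higgs}
Let $m\ge1$ be a power of $p$ and let $\epsilon\in\{0,1\}$. Let $\theta$ be a Higgs field which is not nilpotent and whose three residues are annihilated by $(T^p-\epsilon T)^m$. Let $b\in k-\F_p$. If all eigenvalues of $\theta$ have order at least $s$ at all points above $b$, then
$$s\le1-\frac1{m(p-1)}.$$
\end{proposition}

\begin{proof}
Let $V\neq0$ be the $\F_p$-span of the eigenvalues. It is finite and stable under $\Aut(C/\bP^1)$, and its elements have order at least $s$ above $b$.

Near a puncture with local parameter $t$, trivialize $\Omega$ by $dt/t$. The matrix $(\theta^p-\epsilon\theta)^m$ is then divisible by $t$. So, for every $z$ above a puncture and every eigenvalue $v$,
\begin{equation}\label{AS}
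\ord_z(v^p-\epsilon v)\ge1/m.
\end{equation}
The map $v\mapsto v^p-\epsilon v$ is $\F_p$-linear, so \eqref{AS} holds for all $v\in V$.

\emph{Case 1: $\epsilon=0$.} A nonzero $v\in V$ has order at least $1/(pm)$ above each puncture. By \eqref{deg}, $s\le1-3/(pm)$. This suffices, because $3/p\ge1/(p-1)$.

From now on $\epsilon=1$. Since $v^p-v=\prod_{j\in\F_p}(v-j)$, inequality \eqref{AS} says that the residue $v(z)$ lies in $\F_p$ and that
\begin{equation}\label{res}
\ord_z\bigl(v-v(z)\bigr)\ge1/m.
\end{equation}

\emph{Case 2: $\dim V=n\ge2$.} For each $z$ above a puncture, the linear form $v\mapsto v(z)$ vanishes on at least $p^{n-1}-1$ nonzero elements of $V$. Sum \eqref{deg} over all nonzero $v\in V$ and use \eqref{res}. This gives
$$p^n-1\ge s(p^n-1)+\frac3m(p^{n-1}-1).$$
As $(p^{n-1}-1)/(p^n-1)\ge1/(p+1)$, we get $s\le1-3/(m(p+1))$. This suffices, because $3/(p+1)\ge1/(p-1)$.

\emph{Case 3: $V=\F_pv$.} The section $v^{p-1}$ is fixed by $\Aut(C/\bP^1)$, so it is purely inseparable over $k(x)$. Let $e\ge0$ be minimal such that, with $h=(p-1)p^e$, the power $u=v^h$ is a section of $\Omega^{\otimes h}$ on $\bP^1_k$. Then $\ord_z(v)=\ord_{\pi(z)}(u)/h$ for all $z$. In particular $\ord_b(u)\ge sh$.

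If $v(z)=0$ for some $z$ above a puncture $y$, then $\nu_y(v)\ge1/m$ by \eqref{res}, and $s\le1-1/m$ by \eqref{deg}. So we may assume that all residues lie in $\F_p^\times$. Then \eqref{res} shows that at each puncture, in the trivialization $(dt/t)^h$, the function $u-1$ has order at least $j=\lceil p^e/m\rceil\ge1$.

Suppose that $e=0$. Then $u$ has $p-1$ zeros in all. If they were all at $b$, we would have $v=\gamma(x-b)\,dx/(x(x-1))$ with $\gamma\in k^\times$. The residues $\gamma b$ and $\gamma(1-b)$ at $0$ and $1$ lie in $\F_p$, so $\gamma$ and then $b$ would lie in $\F_p$. This is excluded. Hence $s(p-1)\le p-2$, which suffices.

Suppose that $e\ge1$. The transition functions of $\Omega^{\otimes h}$ are $p$-th powers, so $du$ is a well-defined section of the line bundle $\Omega^{\otimes h}\otimes\Omega^1_{\bP^1}$, of degree $h-2$. It is nonzero, since otherwise $u$ would be a $p$-th power and $e$ would not be minimal. It has order at least $j-1$ at each puncture and at least $sh-1$ at $b$. Therefore
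$$sh-1+3(j-1)\le h-2.$$
It follows that $sh\le h-3j+2\le h-j$, and $s\le1-j/h\le1-1/(m(p-1))$.
\end{proof}

\subsection{Reduction of the rescaled connection}

\begin{para}
We take up the assumptions of Theorem \ref{thm_loc} (2) and the notation of section \ref{sec_bern}. By \ref{basic}, we may move $a$ to an algebraic point. Let $L$ be a finite extension of $\Q_p$ over which $a$, $\bM$ and $\be$ are defined. The residues of $\bM$ are annihilated by $\prod_{j=0}^{q-1}(T-j/q)$, and Lemma \ref{lem_sigma} (3) gives $\sigma(1)\ge q$. Choose a cyclic vector $\xi$ of $M$ over $L(x)$, with
$$\nabla_x^\mu\xi+b_1\nabla_x^{\mu-1}\xi+\dots+b_\mu\xi=0.$$
\end{para}

We use the following result in the form given by \cite[Lem.~6.2.5 and Thm.~6.5.3]{Ke10}. It is applied to the completion of $L(x)$ for $|\cdot|_\rho$, on which $d/dx$ has norm $1/\rho$. The factor $f^n$ in the definition of $P_n$ has no effect, since $|f|_\rho=1$.

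\begin{theorem}[Christol--Dwork \cite{CD94}]\label{thm_CD}
For $0<\rho\le1$,
$$\max\bigl(\rho^{-1},\sigma(\rho)\bigr)=\max\bigl(\rho^{-1},\max_i|b_i|_\rho^{1/i}\bigr).$$
\end{theorem}

In particular $\sigma(1)=\max_i|b_i|_1^{1/i}$. After enlarging $L$, we can choose $c\in L$ with $|c|=1/\sigma(1)<1$. If $\sigma(1)=q$, we take $c=q$. The functions $c^ib_i$ have norm $|c^ib_i|_1\le1$, and their reductions $\beta_i\in k(x)$ are not all zero. Put
$$s=\min_i\frac{\ord_{\bar a}\beta_i}{i}.$$

\begin{lemma}\label{lem_red}
We have $s\le1-\frac1{m(p-1)}$, where $m=q/p$.
\end{lemma}

\begin{proof}
Let $\cO_1$ be the valuation ring of $|\cdot|_1$ in $L(x)$. It is the local ring of $\bP^1_{\cO_L}$ at the generic point of the special fibre. The $\cO_1$-lattice $\Lambda$ with basis $(c\nabla_x)^j\xi$, $0\le j<\mu$, is stable under $c\nabla_x$. As $|c|<1$, the induced operator on the reduction of $\Lambda$ is linear. Its characteristic polynomial is
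$$\chi(T)=T^\mu+\beta_1T^{\mu-1}+\dots+\beta_\mu.$$

As in \cite{L75}, we glue $\bM$ and $\Lambda$. The result is a vector bundle on the complement of finitely many closed points of the regular surface $\bP^1_{\cO_L}$, and it extends to a vector bundle $\cM$ on the whole surface. The operator $c\nabla$ maps $\cM$ into $\cM\otimes\Omega^1_{\bP^1/\cO_L}(\log\{0,1,\infty\})$, because this holds at all points of codimension one. Its reduction is a Higgs field $\theta$ on $\bP^1_k$. In the trivialization $dx$, the characteristic polynomial of $\theta$ is $\chi$. Thus $\theta$ is not nilpotent, and its eigenvalues have order at least $s$ above $\bar a$.

The residue of $c\nabla$ along each of the sections $0,1,\infty$ is an endomorphism of a free $\cO_L$-module, annihilated by $\prod_{j=0}^{q-1}(T-jc/q)$. If $\sigma(1)=q$, then $c/q=1$ and this polynomial reduces to $(T^p-T)^m$. If $\sigma(1)>q$, then $|c/q|<1$ and it reduces to $(T^p)^m$. In either case Proposition \ref{prop_higgs} applies with $b=\bar a$.
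\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_loc} (2)]
Let $\rho<1$ be close to $1$. If $\beta_i\ne0$, then $|c^ib_i|_\rho=\rho^{\ord_{\bar a}\beta_i}$. If $\beta_i=0$, then $|c^ib_i|_\rho$ is bounded by a constant less than $1$. Hence $\max_i|b_i|_\rho^{1/i}=\sigma(1)\rho^s>1/\rho$, and Theorem \ref{thm_CD} gives
\begin{equation}\label{slope}
\sigma(\rho)=\sigma(1)\rho^s\qquad\text{for $\rho$ close to $1$.}
\end{equation}

Now let $\rho<R$ and $0<\lambda<1$. Each polynomial $g$ satisfies $|g|_{\rho^\lambda}\le|g|_\rho^\lambda|g|_1^{1-\lambda}$, so $\sigma(\rho^\lambda)\le\sigma(\rho)^\lambda\sigma(1)^{1-\lambda}$. Taking $\lambda$ small and using \eqref{slope}, we find $\sigma(\rho)\ge\sigma(1)\rho^s$. By Lemma \ref{lem_sigma} (1),
$$q\rho^s\le\sigma(1)\rho^s\le\sigma(\rho)\le\omega/\rho.$$
Therefore $R^{1+s}\le\omega/q$. Since $R\le1$, Lemma \ref{lem_red} completes the proof.
\end{proof}

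\subsection{Proofs of the main theorems}

\begin{lemma}\label{lem_two}
In Theorem \ref{thm_loc}, suppose that $p=2$ and $N=q$. Then $R\le1/4$.
\end{lemma}

\begin{proof}
An integral point does not reduce to $0$ or $1$, so $\bar a\notin\F_2$. Here $\omega=1/2$. Part (2) of the theorem gives $R\le1/4$ for $q=2$, and $R^{3/2}\le1/8$ for $q=4$. For $q\ge8$, part (1) gives $R^2\le1/16$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Lemma \ref{lem_katz}, $M$ has finite local monodromy. Its level $N$ is also the level of $\iota^*M$ for every $\iota$. If an odd prime $p$ divided $N$, Theorem \ref{thm_loc} (1) would give $R(\iota^*M,a)^2\le\omega/p=r_p^2$ for all $\iota$ and $a$, contrary to the hypothesis. So $N$ is a power of $2$, and Lemma \ref{lem_two} shows that $N=1$.

Thus, over $\overline K$, the connection extends to $\bP^1$ without poles, and so it is trivial. It is then trivial over $K$, because taking horizontal sections commutes with extension of the ground field.
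\end{proof}

For the second theorem we need the radii of some rank one connections. If $g$ is a unit on $X$ and $\alpha$ is a constant, let $[g^\alpha]$ be the connection $(\cO_X,\,d-\alpha\,dg/g)$, whose horizontal section is $g^\alpha$. If $|\alpha|>1$, then $|\binom\alpha n|=|\alpha|^n/|n!|$. Hence
\begin{equation}\label{binom}
(1+u)^\alpha\ \text{ has radius of convergence }\ \omega/|\alpha|\ \text{ in }u.
\end{equation}

\begin{lemma}\label{lem_cubic}
Let $p=3$. At either image of $\zeta$ in $\C_3$, the connection $[(x(1-x))^{1/3}]$ has radius $1/3$, and every nontrivial connection $[(x^i(1-x)^j)^{1/3}]$ with $i,j\in\Z$ has radius at most $1/3$.
\end{lemma}

\begin{proof}
Up to isomorphism and duality, we need only consider $[g^{1/3}]$ for $g=x$, $1-x$, $x/(1-x)$ and $x(1-x)$. Put $t=x-\zeta$ and $g/g(\zeta)=1+u$. In the first three cases $u$ is an isometric coordinate on the residue disc, so the radius is $3^{-3/2}$ by \eqref{binom}. In the last case $u=(1-2\zeta)t-t^2$, where $(1-2\zeta)^2=-3$. For $\rho\le3^{-1/2}$, this function maps $D(0,\rho)$ isomorphically onto $D(0,3^{-1/2}\rho)$. So the radius in $t$ is $3^{-3/2}/3^{-1/2}=1/3$.
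\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_prod}]
Write $R_p=R_p(M)$. We assume that the level $N$ is greater than $1$ and show that $\prod_pR_p\le1/3$. If $p\mid N$, then $R_p\le p^{-p/(2(p-1))}\le1/2$ by Theorem \ref{thm_loc} (1). If two primes divide $N$, the product is therefore at most $1/4$. So let $N=q$ be a power of one prime $p$. It is enough to show that $R_p\le1/3$.

For $p=2$, this follows from Lemma \ref{lem_two}. If $p$ is odd and $q\ge p^2$, Theorem \ref{thm_loc} (1) gives $R_p<1/p$. For $q=p=7$ it gives $R_7\le7^{-7/12}<1/3$, and for $q=p\ge11$ it gives $R_p<p^{-1/2}<1/3$. For $q=5$, the reduction of $\zeta$ is not in $\F_5$. Part (2) of the theorem then gives $R_5^{7/4}\le5^{-5/4}$, so $R_5\le5^{-5/7}<1/3$, as $5^5>3^7$.

There remains $q=3$. Fix $\iota$ and an abstract isomorphism $\C_3\cong\C$. The monodromy group of $\iota^*M$ is a nontrivial quotient of
$$\langle\gamma_0,\gamma_1,\gamma_\infty\mid\gamma_0^3=\gamma_1^3=\gamma_\infty^3=\gamma_0\gamma_1\gamma_\infty=1\rangle\cong\Z^2\rtimes\Z/3\Z.$$
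Its Zariski closure $G$ is thus nontrivial and solvable. The abelianization of $G$ is nontrivial and has a dense subgroup generated by the images of the $\gamma_i$, so it is a finite group of exponent $3$. Hence $G$ has a character of order $3$. This character is a subquotient of a tensor construction on the monodromy representation. By the Riemann--Hilbert correspondence \cite{D70}, a nontrivial connection $[(x^i(1-x)^j)^{1/3}]$ is a subquotient of a tensor construction on $\iota^*M$. By \ref{basic} and Lemma \ref{lem_cubic}, $R(\iota^*M,\iota(\zeta))\le1/3$.
\end{proof}

\section{The case of a punctured elliptic curve}\label{sec_ec}

\subsection{Statement}

Let $E$ be an elliptic curve given by any Weierstrass equation with coefficients in $\cO_K$, let $O$ be its origin, and let $Y=E-\{O\}$. Fix $\iota\colon K\to\C_p$. We call a point $a\in Y(\C_p)$ \emph{admissible} if its coordinates are integral and its reduction $\bar a$ is a nonsingular point of the reduced cubic. One of $x-x(a)$ and $y-y(a)$ is then an \'etale coordinate $t$ at $\bar a$. It identifies the residue disc of $a$ with the open unit disc, and we use it to define $R(M,a)\le1$ and the norms $|\cdot|_\rho$ for $\rho<1$.

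\begin{theorem}\label{thm_ec}
Let $M$ be a vector bundle with connection on $Y_K$ such that $\psi_p=0$ for almost all $p$. Suppose that for each prime $p$ there are an embedding $\iota\colon K\to\C_p$ and an admissible point $a$ such that $R(\iota^*M,a)>p^{-p/(2(p-1))}$. Then $M$ extends to a connection on $E$, and its monodromy group is finite and abelian.
\end{theorem}

The point $(0,0)$ of $y^2=x^3-x$ is admissible at every place, with coordinate $t=y$. So this contains \cite[Thm.~6.0.1]{T18}.

\subsection{The exponents at the origin}

Let $w=-x/y$, a local parameter at $O$. We first prove Bernstein's inequality on $Y$.

\begin{lemma}\label{lem_bernE}
Let $g$ be a regular function on $Y_{\C_p}$ with leading term $\gamma w^{-h}$ at $O$. Then $|\gamma|\le\rho^{-h}|g|_\rho$ for $0<\rho<1$.
\end{lemma}

\begin{proof}
Write $g=\sum\gamma_{ij}x^iy^j$, with $j\in\{0,1\}$ and $2i+3j\le h$. Up to sign, $\gamma$ is one of the $\gamma_{ij}$. Scale $g$ so that $\max|\gamma_{ij}|=1$. The reduced cubic is an integral curve. The reduction of $g$ is a nonzero function on it, whose only pole is at $O$ and has order at most $h$. So it vanishes to order at most $h$ at $\bar a$. This means that one of the coefficients of $1,t,\dots,t^h$ in the expansion of $g$ is a unit. Hence $|g|_\rho\ge\rho^h\ge\rho^h|\gamma|$.
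\end{proof}

\begin{proposition}\label{prop_ec}
Let $M$ be a regular singular connection on $Y_{\C_p}$, and let $R=R(M,a)$ for an admissible point $a$. If $\alpha$ is an exponent at $O$ with $|\alpha|>1$, then
$$|\alpha|\le\max\left(\frac1R,\frac\omega{R^2}\right).$$
\end{proposition}

\begin{proof}
Let $\partial$ be the vector field dual to the invariant differential of the Weierstrass equation. At $O$ we have $\partial=(1+O(w))\,d/dw$. Near $a$ we have $\partial=u(t)\,d/dt$, where $u$ is a power series with integral coefficients.

Let $\xi_0$ be an eigenvector of the residue for $\alpha$, and let $\ell_0$ be a linear form with $\langle\ell_0,\xi_0\rangle=1$. For $h$ large, the Riemann--Roch theorem provides global sections $\xi$ of $\bM(hO)$ and $\ell$ of $\bM^\vee(hO)$ with leading terms $w^{-h}\xi_0$ and $w^{-h}\ell_0$. The function $g_n=\langle\ell,\nabla(\partial)^n\xi\rangle$ is regular on $Y$, and its leading term at $O$ is
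$$(\alpha-h)(\alpha-h-1)\cdots(\alpha-h-n+1)\,w^{-2h-n}.$$
By Lemma \ref{lem_bernE}, $|\alpha|^n\le\rho^{-2h-n}|g_n|_\rho$.

Let $\rho<R$. On the disc of radius $R$, write $\xi=\sum_iU_i\eta_i$ with $\eta_i$ horizontal and $U_i$ analytic. Then $g_n=\sum_i\langle\ell,\eta_i\rangle\,\partial^nU_i$. The operator $\partial^n$ is a combination of the $(d/dt)^j$, $j\le n$, whose coefficients are integral power series. Hence
$$|\partial^nU_i|_\rho\le|U_i|_\rho\max_{j\le n}|j!|\rho^{-j},$$
and so $\limsup_n|g_n|_\rho^{1/n}\le\max(1,\omega/\rho)$. We conclude that $|\alpha|\le\max(1/\rho,\omega/\rho^2)$, and we let $\rho$ tend to $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_ec}]
By Lemma \ref{lem_katz}, $M$ has finite local monodromy. If a prime $p$ divides its level, some exponent satisfies $|\alpha|\ge p$. On the other hand, the hypothesis $R>p^{-p/(2(p-1))}\ge1/p$ gives both $1/R<p$ and $\omega/R^2<p$. This contradicts Proposition \ref{prop_ec}. So the level is $1$ and $M$ extends to $E$, whose fundamental group is abelian.

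A connection on a curve over a number field with solvable monodromy and $\psi_p=0$ for almost all $p$ has finite monodromy. This is a theorem of Andr\'e \cite[Sec.~6]{A04} and Bost \cite[2.4.2]{B01}, which extends the rank one case due to D.~and G.~Chudnovsky \cite{CC85}. It completes the proof.
\end{proof}

\section{Examples}\label{sec_eg}

\subsection{Optimality of the radii}

The connections in this subsection have the form $[g^{1/q}]$, where $q>1$ is a power of $p$, and they are nontrivial. At every prime $\ell\neq p$, the series $(1+u)^{1/q}$ has coefficients in $\Z_\ell$. So the radius is $1$ at all integral points, and $\psi_\ell=0$. Only the radius at $p$ is in question.

\begin{example}
Let $p$ be odd and $M=[(x(1-x))^{1/q}]$. At the integral point $a=1/2$, with $t=x-a$, the solution is a multiple of $(1-4t^2)^{1/q}$. By \eqref{binom}, $R(M,a)^2=\omega/q$. Thus Theorem \ref{thm_loc} (1) is sharp for every odd $q$. For $q=p$ the radius is exactly $r_p$, so Theorem \ref{thm_main} fails if equality is allowed at $p$.
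\end{example}

\begin{example}
Let $p=2$ and $M=[x^{1/2}]$. By \eqref{binom}, the radius at every integral point is $1/4=r_2$. So Theorem \ref{thm_main} also fails if equality is allowed at $2$.
\end{example}

\begin{example}
For $p\equiv1\pmod3$, the value $r_p$ is attained at Tang's base point. Fix an image $\zeta\in\Z_p$ and an integer $c\equiv\zeta\pmod p$, and let $g=x^c(1-x)^{1-c}$. Then $g'/g=(c-x)/(x(1-x))$. Hence $g(c+t)/g(c)=1+\gamma\tau^2$, where $\gamma$ is a unit and $\tau\in t+t^2\Z_p[[t]]$ is an isometric coordinate. So $[g^{1/p}]$ has radius $r_p$ at $c$. Since $|c-\zeta|\le1/p<r_p$, it has the same radius at $\zeta$.
\end{example}

\begin{example}
By Lemma \ref{lem_cubic}, the connection $M=[(x(1-x))^{1/3}]$ has $\prod_pR_p(M)=1/3$. So the constant in Theorem \ref{thm_prod} is optimal. Both places above $3$ in any field of definition give the same radius, so the constant stays optimal if the maximum over places is replaced by a mean.
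\end{example}

\begin{rems}
If the base point is required to be $\zeta$, the radius $r_p$ is no longer optimal for $p=3$ or for odd $p\equiv2\pmod3$. This follows from Theorem \ref{thm_loc} and the case $q=3$ in the proof of Theorem \ref{thm_prod}. For $p=3$ the optimal value at $\zeta$ is $1/3$. We have not determined it for odd $p\equiv2\pmod3$.
\end{rems}

\subsection{Optimality of the density}

\begin{example}
Let $K=\Q(i)$ with $i^2=-1$, and let $M=[x^i]$. Its $p$-curvature at $x\,d/dx$ is $\pm(i^p-i)$, which vanishes for the primes $p\equiv1\pmod4$. These have density $1/2$. The connection has good reduction at every place, so all its radii are at least $\omega>r_p$. Its monodromy is infinite. Hence the density in Theorem \ref{thm_main} cannot be lowered to $1/2$, even if one only asks for finite monodromy.
\end{example}

\end{document}
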